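\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Dr}{\mathbf{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lk}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

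\title{Quotient toposes of commuting dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hora and Kamio classified the quotient toposes of the topos of sets with one endofunction. We classify them for any finite number of commuting endofunctions, and more generally for the actions of any finitely generated commutative monoid $M$. They correspond to those ideals of a countable semilattice of monoid epimorphisms from $M$ that satisfy one saturation condition. The condition is vacuous for one endofunction, but not for two.

We also prove that sets with countably many commuting endofunctions have a proper class of quotient toposes. Thus the actions of a free commutative monoid have only a set of quotient toposes exactly when the monoid has finite rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its answer}
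Consider sets equipped with commuting endofunctions $s_1,\dots,s_n$. Which classes of such systems are closed under finite limits and small colimits? For $n=2$, each of the following conditions defines such a class.
\begin{itemize}
\item $s_1^2=s_2^3$.
\item $s_1$ is bijective, and every state is eventually periodic under $s_2$.
\item Formally inverting either endofunction makes the other one bijective.
\end{itemize}
For $n=1$, the main theorem of Hora and Kamio \cite{HK} says that these classes are precisely the quotient toposes of $\Set^{\N}$, and that they correspond to the ideals of $\N\times\N^{\mathrm{div}}$. Here $\N^{\mathrm{div}}$ is $\N$ ordered by divisibility.

We extend that theorem to every finitely generated commutative monoid $M$. The poset $\N\times\N^{\mathrm{div}}$ is replaced by a countable semilattice $\Dr(M)$ of \emph{Drazin quotients} of $M$. Our main theorem (Theorem \ref{main}) says that every class of $M$-sets closed under finite limits and small colimits is a quotient topos, and that there is an order isomorphism
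\[
\{\text{quotient toposes of }\Set^M\}\ \cong\ \{\text{saturated ideals of }\Dr(M)\}.
\]
Saturation is an explicit condition on monoids (Definition \ref{saturated}).

The assumption of finite generation cannot be removed. For the free commutative monoid on countably many generators, the quotient toposes form a proper class (Theorem \ref{proper}), so no set of invariants can classify them. We do not attempt to decide, for each infinitely generated commutative monoid, whether its quotient toposes form a set.

\subsection{The role of monoid theory}
The monoid epimorphisms from $\N$ were used in \cite[Section 6]{HK} to explain the classification after it had been proved. We take epimorphisms as the starting point. A Drazin quotient is a monoid in which each generator becomes invertible after finitely many steps.

For one endofunction, the two invariants of \cite{HK}, height and period, can be prescribed independently. For $n$ endofunctions there is an invariant for each subset $S\subset\{1,\dots,n\}$. It records the systems on which $s_i$ is bijective for $i\in S$ and locally nilpotent for $i\notin S$. These invariants constrain each other, and the theorem determines all the constraints.

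\subsection{Lawvere's problem and earlier work}
Lawvere \cite{La} asked whether a Grothendieck topos can have a proper class of quotients, and whether quotients can be parameterized. Hyperconnected quotients are described in \cite{Ros,Ho}; see \cite{Rog} for monoid actions. Essential quotients of presheaf toposes are described in \cite{EV}.

The two results closest to ours are the classification in \cite{HK} and the theorem of Kamio and Hora \cite{KH} that the actions of the free \emph{non-commutative} monoid on countably many generators have a proper class of quotients. Theorem \ref{main} extends the first. Theorem \ref{proper} implies the second, because the actions of a quotient monoid form a quotient topos.

Our classification passes through subcategories of modules. Extension-closed abelian subcategories are studied in \cite{Hov,Kr}, and abelian subcategories of finitely presented modules in \cite{Zh}. The subcategories that occur here contain arbitrarily large modules and need not be closed under extensions, so we treat them directly.

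\subsection{The new techniques}
Connected systems are classified up to mutual generation in \cite{HK} by examining their trees. We use \emph{linearization} instead. An $M$-set $X$ and the underlying $M$-set of the vector space $\mathbb F_2[X]$ generate each other, so commutative algebra becomes available. The decomposition by idempotents that we use is a linear form of a classical decomposition of commutative semigroups; see \cite{Gr}.

For infinitely many generators we construct a large module over an infinite tensor product of matrix algebras, and prove an automatic continuity theorem for it. Two ingredients come from elsewhere. Controlling a morphism through finite supports and elements that encode infinite sequences is an idea of \cite{KH}. Obtaining rigidity from stationary sets and cofinal sequences goes back to Shelah \cite{Sh}; see also \cite{EM}.

\subsection{Preliminaries and conventions}
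From now on all monoids are commutative and written multiplicatively. We put $[n]=\{1,\dots,n\}$ and $k=\mathbb F_2$. Tensor products are over $k$. ``Almost all'' means all but finitely many. An \emph{ideal} of a poset with finite joins is a downward closed subset that is closed under finite joins, including the empty join.

We work in ZFC. Besides the Artin--Rees lemma, we use three standard facts.
\begin{itemize}
\item Let $\fm$ be an ideal of a commutative noetherian ring. If every element of a module is killed by a power of $\fm$, the same holds for its injective hull \cite[\S18]{Ma}.
\item (Gordan's theorem.) Given finitely many vectors in a rational vector space, either some linear form is positive on all of them, or some non-trivial non-negative combination of them is zero.
\item If $\kappa$ is regular and uncountable, the ordinals below $\kappa$ of cofinality $\omega$ can be partitioned into $\kappa$ stationary sets \cite[Chapter 8]{Je}.
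\end{itemize}

\section{Drazin quotients}

In this section $M$ is a monoid generated by $s_1,\dots,s_n$. For $S\subset[n]$, let $M_S$ be the monoid obtained by inverting the $s_i$ with $i\in S$.

\subsection{Definition and examples}
A \emph{Drazin inverse} of an element $x$ of a monoid is an element $x^\dagger$ such that $x(x^\dagger)^2=x^\dagger$ and $x^{a+1}x^\dagger=x^a$ for some $a\in\N$. It is unique if it exists \cite{Dr}, so homomorphisms preserve it. The element $xx^\dagger$ is idempotent, and $(xy)^\dagger=x^\dagger y^\dagger$.

\begin{definition}[Drazin quotient]
A \emph{Drazin quotient} of $M$ is a homomorphism $M\to N$ such that each $s_i$ has a Drazin inverse in $N$, and $N$ is generated by the $s_i$ and $s_i^\dagger$. We write $N\le N'$ if there is a homomorphism $N'\to N$ under $M$. The poset of isomorphism classes of Drazin quotients is denoted by $\Dr(M)$.
\end{definition}

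A Drazin quotient is a monoid epimorphism, although it need not be surjective. The poset $\Dr(M)$ has finite joins. Its least element is the trivial monoid, and $N\vee N'$ is the submonoid of $N\times N'$ generated by the $(s_i,s_i)$ and $(s_i^\dagger,s_i^\dagger)$. The poset is countable, since $N$ is determined by an ideal of a polynomial ring over $k$ in $2n$ variables.

\begin{example}[One generator]\label{one}
By \cite[Section 6.2 and Appendix C]{HK}, the epimorphisms from $\N$ other than the identity are the monoids $\N_{a,b}$, consisting of $\Z/b\Z$ with a tail of length $a$, and they are ordered as $\N\times\N^{\mathrm{div}}$. They are all Drazin quotients, and the identity is not. Hence $\Dr(\N)\cong\N\times\N^{\mathrm{div}}$.
\end{example}

\subsection{Reductions and jets}
\begin{definition}
Let $N\in\Dr(M)$.
\begin{itemize}
\item The \emph{reduction} $N_\red$ is the quotient of $N$ by the relations $s_i=s_i^2s_i^\dagger$.
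\item For $S\subsetneq[n]$ and $r\ge1$, the \emph{jet} $J_S^r(N)$ is the following quotient of $M_S$. We identify any two elements of $M$ that have the same image in $N$, and we identify with each other all elements divisible by a monomial of degree $r$ in the $s_j$, $j\notin S$.
\end{itemize}
Both are Drazin quotients of $M$.
\end{definition}

\begin{remark}
The non-trivial jets are obtained by localizing the image of $M$ in $N$ at a non-empty prime ideal $\mathfrak p$ of $M$ and collapsing $\mathfrak p^r$ to a point. The reduction is the largest quotient of $N$ that is a union of groups. So none of these notions depends on the chosen generators.
\end{remark}

\section{Description of all quotients}

\subsection{Quotients and prequotients}
We follow the terminology of \cite{HK}. All subcategories are full and closed under isomorphisms. A \emph{quotient} of $\Set^M$ is a subcategory whose inclusion preserves finite limits and has a right adjoint. A \emph{prequotient} is a subcategory closed under finite limits and small colimits. Every quotient is a prequotient. A prequotient is closed under images, retracts and coproduct summands. We write $\gen{\mathcal C}$ for the least prequotient containing $\mathcal C$.

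\begin{lemma}[Small generation]\label{small}
Let $M$ be countable, let $\kappa$ be an infinite cardinal, and let $Q$ be a prequotient generated by $M$-sets of cardinality at most $\kappa$. Then every element of an object of $Q$ lies in a subobject that belongs to $Q$ and has cardinality at most $\kappa$. Moreover, $Q$ is a quotient.
\end{lemma}
\begin{proof}
The objects of $Q$ with the stated property include the generators and the terminal object. They are closed under binary products and coproducts. They are closed under equalizers, by restricting the parallel pair to a small subobject, and under coequalizers, by taking the image of a small subobject. Hence they exhaust $Q$.

In particular, $Q$ has a generating set. It is cocomplete, and it is co-wellpowered because its epimorphisms are surjective. The special adjoint functor theorem gives a right adjoint to the inclusion.
\end{proof}

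\subsection{Saturated ideals}
\begin{definition}[Saturation]\label{saturated}
An ideal $I\subset\Dr(M)$ is \emph{saturated} if, for every $N\in I$ and $S\subsetneq[n]$,
\[
J^r_S(N_\red)\in I\text{ for all }r\quad\Longrightarrow\quad J^r_S(N)\in I\text{ for all }r.
\]
\end{definition}

Regard each Drazin quotient as an $M$-set. We will prove in Section \ref{classification} that the categories $\gen I$, with $I$ saturated, list all quotients of $\Set^M$ without repetition.

\begin{example}[One generator]\label{onesat}
Every ideal of $\Dr(\N)$ is saturated. The only subset to consider is $S=\emptyset$. If $b>0$, the jets of $\N_{a,b}$ are quotients of $\N_{a,b}$. If $b=0$, then $\N$ embeds both in $\N_{a,0}$ and in its reduction $\Z$, so these two monoids have the same jets.
\end{example}

\begin{example}[A non-saturated ideal]
Let $M=\N^2$, and write $0$ for an absorbing element. Let $N$ be obtained by inverting $s_1$ and imposing $s_2^2=0$. Let $N_r$ be the quotient of $M$ by $s_1^r=s_2=0$. These monoids satisfy $s_2=s_2s_1s_1^\dagger$, and hence so does every member of the ideal $I$ that they generate. We have $J^r_\emptyset(N_\red)=N_r\in I$. However, $J^2_\emptyset(N)=\{1,s_1,s_2,0\}$ violates the equation. So $I$ is not saturated.
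\end{example}

\section{Linearization}

From here until subsection \ref{mainsub}, $M$ is the free commutative monoid $\N^n$. We put $R=k[M]=k[s_1,\dots,s_n]$ and $R_S=k[M_S]$. Let $\fm_S\subset R_S$ be the ideal generated by the $s_j$ with $j\notin S$. For an $R$-module $V$, we write $V_S$ for its localization and $V[\fa]$ for the submodule killed by an ideal $\fa$. On a tensor product, $M$ acts diagonally.

\subsection{From sets to modules}
Call a class of $R$-modules \emph{closed} if it is closed under isomorphisms, kernels, cokernels and arbitrary direct sums. A closed class is also closed under finite limits, colimits, images and retracts. With $V$ it contains $V_S$, which is a sequential colimit of copies of $V$. It also contains $V[\fa]$ and $\fa V$, since ideals are finitely generated.

For a prequotient $Q$, let $\W(Q)$ be the class of $R$-modules whose underlying $M$-set lies in $Q$.

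\begin{lemma}[Linearization]\label{linear}
The class $\W(Q)$ is closed. An $M$-set $X$ lies in $Q$ if and only if $k[X]\in\W(Q)$.
\end{lemma}
\begin{proof}
Finite limits and filtered colimits of modules are computed on underlying $M$-sets. This gives kernels and direct sums. The cokernel of $f\colon V\to V'$ is the coequalizer of the two maps $V\times V'\to V'$ sending $(v,v')$ to $v'$ and to $v'+f(v)$.

The $M$-set $k[X]$ is the coend of $k[F]\times X^F$ over finite sets $F$. So it lies in $Q$ whenever $X$ does. Conversely, suppose $k[X]\in Q$. Then $k[k[X]]\in Q$, and $X$ is the equalizer of the maps $k[X]\to k[k[X]]$ given by $v\mapsto[v]$ and by $\sum a_xx\mapsto\sum a_x[x]$.
\end{proof}

\subsection{Primary objects}
\begin{definition}
An $M_S$-set with a specified fixed point $*$ is \emph{$S$-primary} if, for each $j\notin S$, every element is sent to $*$ by a power of $s_j$. For an $R_S$-module we always take $*=0$.
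\end{definition}

\begin{lemma}[Primary subobjects]\label{sub}
If an $S$-primary object $X$ lies in a prequotient $Q$, then so does every $M_S$-subset $Y\subset X$ containing $*$.
\end{lemma}
\begin{proof}
Put $Y_0=\{*\}$, $Z_r=\{x\in X\mid s_jx\in Y_r\text{ for all }j\notin S\}$ and $Y_{r+1}=Y\cap Z_r$. Then $Y$ is the increasing union of the $Y_r$.

Suppose $Y_r\in Q$. Then $Z_r\in Q$, being a finite intersection of pullbacks. The pushout $Z_r/Y_r$, in which $Y_r$ is collapsed to a point, also lies in $Q$. Every $s_j$ with $j\notin S$ acts on it as a constant map. Therefore $Y_{r+1}/Y_r$ is a retract of it, by sending all other elements to the base point. Pulling back along $Z_r\to Z_r/Y_r$ gives $Y_{r+1}\in Q$.
\end{proof}

For an element $t$ of an $S$-primary module, let $N(t)$ be the quotient of $M_S$ that identifies $m$ and $m'$ when $mt=m't$. It is a Drazin quotient of $M$, and as an $M$-set it is the orbit $M_St$.

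\begin{notation}
For an ideal $I\subset\Dr(M)$, let $\T_S(I)$ be the class of $S$-primary modules $T$ such that $N(t)\in I$ for all $t\in T$. For $N\in\Dr(M)$, put
\[
\epsilon_S=\prod_{i\in S}s_is_i^\dagger\prod_{j\notin S}(1-s_js_j^\dagger)\in k[N].
\]
\end{notation}
The $\epsilon_S$ are orthogonal idempotents with sum $1$. For every $k[N]$-module $V$, the summand $\epsilon_SV$ is $S$-primary.

\begin{lemma}\label{basic}
Let $I$ be an ideal of $\Dr(M)$.
\begin{enumerate}
\item $\T_S(I)$ is closed under direct sums and under subquotients of $R_S$-modules.
\item If $T\in\T_S(I)$ and $T'\in\T_U(I)$, then $T\otimes T'\in\T_{S\cap U}(I)$.
\item $N\in I$ if and only if $\epsilon_Sk[N]\in\T_S(I)$ for all $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N(f(t))\le N(t)$ for a linear map $f$, and $N(t+t')\le N(t)\vee N(t')$. This proves (1). The map $(x,x')\mapsto xt\otimes x't'$ induces a homomorphism $N(t)\vee N(t')\to N(t\otimes t')$, which proves (2). For (3), note that $N(t)\le N$ for every $t\in\epsilon_Sk[N]$. Moreover $N=\bigvee_SN(\epsilon_S)$, because $x=\sum_Sx\epsilon_S$ for $x\in N$.
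\end{proof}

\subsection{The ideal of a prequotient}
For a prequotient $Q$, put $I(Q)=\{N\in\Dr(M)\mid N\in Q\}$.

\begin{proposition}\label{ideal}
The set $I(Q)$ is an ideal, and $\T_S(I(Q))$ is the class of $S$-primary modules in $\W(Q)$.
\end{proposition}
\begin{proof}
The trivial monoid is in $Q$. Every $N$-set is a colimit of copies of $N$, so $I(Q)$ is downward closed. Let $N,N'\in I(Q)$. The $k[N\vee N']$-module $k[N\times N']$ lies in $\W(Q)$, and so do its summands $\epsilon_Sk[N\times N']$. By Lemma \ref{sub}, so do their submodules $\epsilon_Sk[N\vee N']$. Hence $N\vee N'\in Q$ by Lemma \ref{linear}.

Let $T\in\W(Q)$ be $S$-primary and let $t\in T$. By Lemma \ref{sub}, $M_St\cup\{0\}$ lies in $Q$. The orbit $M_St$ is either this whole object or a coproduct summand of it. So $N(t)\in I(Q)$.

Conversely, any $T\in\T_S(I(Q))$ is a quotient of $\bigoplus_{t\in T}\epsilon_Sk[N(t)]$, which is an $S$-primary member of $\W(Q)$. The kernel is in $\W(Q)$ by Lemma \ref{sub}, and therefore so is $T$.
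\end{proof}

\begin{proposition}\label{necessary}
The ideal $I(Q)$ is saturated.
\end{proposition}
\begin{proof}
Write $\W=\W(Q)$. Let $N\in I(Q)$, and suppose $J_S^r(N_\red)\in I(Q)$ for all $r$. Let $\fa$ and $\fb$ be the kernels of $R\to k[N]$ and $R\to k[N_\red]$. The kernel of $k[N]\to k[N_\red]$ is generated by the nilpotent elements $s_i(1-s_is_i^\dagger)$, so $\fa$ contains a power of $\fb$. By the hypothesis and Proposition \ref{ideal}, every $S$-primary module killed by $\fb$ lies in $\W$.

We claim that if an $R_S$-module $V\in\W$ is killed by $\fb^e$, then every $S$-primary quotient $V/K$ lies in $\W$. We use induction on $e$, the case $e=0$ being trivial. The induction hypothesis, applied to $\fb V$, gives $\fb V/(K\cap\fb V)\in\W$. Hence $K\cap\fb V\in\W$. Dividing by this submodule, we may assume $K\cap\fb V=0$. Then $K\subset V[\fb]$. The module $V[\fb]/K$ is $S$-primary and killed by $\fb$, so it lies in $\W$. Hence $K$ and $V/K$ lie in $\W$.

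Now let $C=R_S/(\fa R_S+\fm_S^r)$, and let $E$ be its injective hull over $R_S$, which is $S$-primary. The map $R_S/\fa R_S\to C\subset E$ extends along the inclusion $R_S/\fa R_S\subset k[N]_S$. By the claim, the image of the extension lies in $\W$. It contains the element $1\in C$, and $N(1)=J^r_S(N)$. Proposition \ref{ideal} gives $J^r_S(N)\in I(Q)$.
\end{proof}

\section{Quotients for finitely many endofunctions}\label{classification}

Fix a saturated ideal $I$, and write $\T_S=\T_S(I)$. We will show that the closed class generated by the $\T_S$ contains no further primary modules, and that a prequotient is determined by its primary modules.

\subsection{Curves}
Put $\Sigma=\{S\subset[n]\mid\T_S\text{ contains a non-zero module}\}$. Let $k_S$ be the one-dimensional module on which $s_i$ acts as $1$ for $i\in S$ and as $0$ otherwise. Since $I$ contains the trivial monoid, $[n]\in\Sigma$.

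Let $t\neq0$ be an element of a module in $\T_U$. Let $G_t$ be the quotient of the group $\Z^U\subset M_U$ by the stabilizer of $t$. We make $k[G_t]$ an $R_U$-module by letting $s_j$ act as zero for $j\notin U$. Put
\[
\fa_t=\Ann_R(t),\qquad\fb_t=\Ann_R(k[G_t]).
\]
The annihilator of $k[G_t]$ in $R_U$ is generated by $\fm_U$ and the elements $h-1$ with $h\in\Z^U$ fixing $t$. Hence $\fa_t$ contains a power of $\fb_t$. The orbit of $1\in k[G_t]$ is $N(t)_\red$, so $k[G_t]$ and its quotient $k_U$ lie in $\T_U$. By Lemma \ref{basic}(2), $\Sigma$ is closed under intersections.

\begin{definition}[Curve]
A \emph{curve from $S$ to $U$} is a tuple $\lambda\in(\N\cup\{\infty\})^n$ such that $S=\{i\mid\lambda_i=0\}$ and $U=\{i\mid\lambda_i<\infty\}$. Let $s_i$ act as $z^{\lambda_i}$, where $z^\infty=0$, on
\[
\Lambda(\lambda)=k[z,z^{-1}],\qquad\Lambda_r(\lambda)=k[z]/(z^r).
\]
The curve \emph{belongs to $I$} if $\Lambda(\lambda)\in\T_U$ and $\Lambda_r(\lambda)\in\T_S$ for all $r$. We write $S\lk U$ if some curve from $S$ to $U$ belongs to $I$.
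\end{definition}

If $S\lk U$, then $S\subset U$ and both sets lie in $\Sigma$. For $P\in\Sigma$, let $\lambda|P$ be the curve obtained by replacing the entries outside $P$ by $\infty$. Its modules are those of $\lambda$ tensored with $k_P$. Therefore
\begin{equation}\label{meet}
S\lk U\quad\Longrightarrow\quad S\cap P\lk U\cap P.
\end{equation}

\begin{lemma}[Existence of curves]\label{curve}
Let $S\subset U$, and let $t\ne0$ belong to a module in $\T_U$. If a power of $\fb_t$ kills some non-zero $S$-primary module, then there is a curve $\lambda$ from $S$ to $U$ with $\Lambda(\lambda)\in\T_U$.
\end{lemma}
\begin{proof}
There is a non-zero $S$-primary module $Y$ killed by $\fb_t$ itself. A monomial of positive degree in the $s_j$, $j\in U\setminus S$, cannot equal an element of $\Z^S$ in $G_t$, since it would then act on $Y$ both invertibly and locally nilpotently. By Gordan's theorem there is a homomorphism $G_t\to\Z$ that vanishes on $s_i$ for $i\in S$ and is positive on $s_j$ for $j\in U\setminus S$. Its values define $\lambda$. Every $v\in\Lambda(\lambda)$ satisfies $N(v)\le N(t)_\red$.
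\end{proof}

The next two lemmas describe what happens when curves in $I$ do and do not exist. The first one is the only place where saturation enters directly.

\begin{lemma}[Absorption]\label{absorb}
Suppose $S=S_0\lk S_1\lk\cdots\lk S_p=U$ with $p\ge0$, and let $t\ne0$ belong to a module in $\T_U$. Then every $S$-primary module killed by $\fa_t$ lies in $\T_S$.
\end{lemma}
\begin{proof}
Let $y$ be an element of such a module. If $S=U$, then $N(y)\le N(t)$.

Suppose $p=1$ and $S\ne U$, and let $\lambda$ witness $S\lk U$. Fix $r$ and put $r'=r\max_{i\in U}\lambda_i$. Consider $v=1\otimes1$ in $k[G_t]\otimes\Lambda_{r'}(\lambda)\in\T_S$. Let $m,m'\in M_S$ satisfy $mv=m'v$. If this element is non-zero, then $m$ and $m'$ agree in $G_t$. If it is zero, then each of $m,m'$ either involves some $s_j$ with $j\notin U$, or has degree at least $r$ in the $s_j$ with $j\notin S$. In both cases $m$ and $m'$ agree in $J^r_S(N(t)_\red)$. Thus $J^r_S(N(t)_\red)\le N(v)\in I$. By saturation, $J^r_S(N(t))\in I$ for all $r$. Since $N(y)\le J^r_S(N(t))$ for large $r$, this case is done.

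Suppose $p\ge2$. We may assume that the module is non-zero. Lemma \ref{curve} then gives a curve $\lambda$ from $S$ to $U$ with $\Lambda(\lambda)\in\T_U$. We prove $S\lk S_q$ by induction on $q\ge1$, which reduces the lemma to the previous cases. Assume $S\lk S_{q-1}$, let $\mu$ witness $S_{q-1}\lk S_q$, and put $\nu=\lambda|S_q$. Then
\[
\Lambda(\nu)\otimes\Lambda(\mu)\in\T_{S_q},\qquad\Lambda(\nu)\otimes\Lambda_r(\mu)\in\T_{S_{q-1}}.
\]
The annihilator of $1\otimes1$ in the second module kills that whole module, and hence kills its $S$-primary subquotient $\Lambda_r(\nu)\otimes\Lambda_r(\mu)$. By the previous cases, this subquotient lies in $\T_S$. Multiplication gives $R$-linear surjections
\[
\Lambda(\nu)\otimes\Lambda(\mu)\to\Lambda(\nu+\mu),\qquad\Lambda_r(\nu)\otimes\Lambda_r(\mu)\to\Lambda_r(\nu+\mu).
\]
So the curve $\nu+\mu$, which goes from $S$ to $S_q$, belongs to $I$.
\end{proof}

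\begin{lemma}[Boundedness]\label{bounded}
Let $S\subset P\in\Sigma$, and suppose that $S\lk P$ fails. Let $\fa$ be a finite intersection of ideals $\fa_t$, where each $t$ belongs to a module in some $\T_U$ with $U\supset P$. Then every $Y\in\T_S$ killed by $\fa$ is killed by a power of $\sigma_P=\prod_{i\in P}s_i$.
\end{lemma}
\begin{proof}
The ideal $\fa$ contains a product of the ideals $\fb_t$. Passing to the factors of a finite filtration, we may assume that one $\fb_t$ kills $Y$. Suppose that no power of $\sigma_P$ kills $Y$. Apply Lemma \ref{curve} and restrict the resulting curve to $P$. We obtain a curve $\lambda$ from $S$ to $P$ with $\Lambda(\lambda)\in\T_P$. Extend $\lambda$ additively to $M_S$.

Given $r$, choose $y\in Y$ with $\sigma_P^ry\ne0$, and consider $v=y\otimes1$ in $Y\otimes\Lambda(\lambda)\in\T_S$. If $\lambda(m)<r$, then $m$ divides $\sigma_P^r$ in $M_S$, so $mv=my\otimes z^{\lambda(m)}$ is non-zero. Hence $mv=m'v$ implies $\min(\lambda(m),r)=\min(\lambda(m'),r)$. It follows that $N(w)\le N(v)$ for every $w\in\Lambda_r(\lambda)$. So $\lambda$ belongs to $I$, a contradiction.
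\end{proof}

\subsection{Connected components}
Put $\Sigma_S=\{U\in\Sigma\mid U\supset S\}$, and regard it as a graph with edges $\lk$. By a \emph{component} we mean a connected component of the underlying undirected graph.

\begin{lemma}
Each component $c$ of $\Sigma_S$ has an element $S_c$ from which every element of $c$ can be reached by a directed path. In particular, $S_c$ is the least element of $c$.
\end{lemma}
\begin{proof}
Write $U\preceq U'$ if there is a directed path, possibly empty, from $U$ to $U'$. Choose $S_c\in c$ minimal under inclusion. It suffices to show that $S_c\preceq U$ and $U'\lk U$, with $U'\in c$, imply $S_c\preceq U'$. By \eqref{meet}, we have $S_c\cap U'\preceq S_c$ and $S_c\cap U'\preceq U'$. The first relation and minimality give $S_c\cap U'=S_c$.
\end{proof}

For $B\subset\Sigma$, let $\W_B$ be the least closed class containing $\T_U$ for all $U\in B$. Localization at $U$ is exact and preserves sums. It fixes a $P$-primary module if $P\supset U$ and kills it otherwise. Thus
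\begin{equation}\label{localize}
V\in\W_B\quad\Longrightarrow\quad V_U\in\W_{B\cap\Sigma_U}.
\end{equation}
For a component $c$, a \emph{$c$-ideal} is a finite intersection of ideals $\fa_t$, where each $t$ belongs to a module in some $\T_U$ with $U\in c$. Every member of $\W_c$ is an $R_{S_c}$-module in which each element is killed by a $c$-ideal, since the modules with these two properties form a closed class.

\begin{lemma}\label{twocases}
Let $c$ be a component of $\Sigma_S$.
\begin{enumerate}
\item If $S_c=S$, then every $S$-primary module in which each element is killed by a $c$-ideal lies in $\T_S$.
\item If $S_c\ne S$ and $V\in\W_c$, then $V$ has no non-zero $S$-primary submodule, and $\Hom(V,T)=0$ for all $T\in\T_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to treat $R_S/(\fa R_S+\fm_S^r)$ for a $c$-ideal $\fa=\bigcap_j\fa_{t_j}$. By the Artin--Rees lemma, this is a subquotient of $\bigoplus_jR_S/(\fa_{t_j}R_S+\fm_S^{r'})$ for large $r'$. The latter lies in $\T_S$ by Lemma \ref{absorb}.

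(2) Some $s_j$ with $j\notin S$ acts invertibly on $V$, which gives the first assertion. The relation $S\lk S_c$ fails, because $S\notin c$. For $f\colon V\to T$ and $v\in V$, the module $f(R_{S_c}v)$ lies in $\T_S$ and is killed by a $c$-ideal. Since $\sigma_{S_c}$ acts surjectively on it, Lemma \ref{bounded} shows that it is zero.
\end{proof}

\begin{proposition}[Decomposition]\label{decompose}
If $c\ne c'$ are components of $\Sigma_S$, then $\Hom(\W_{c'},\W_c)=0$. Consequently, if $B$ is a union of components of $\Sigma_S$, then $\W_B$ consists of the sums $\bigoplus_{c\subset B}V^c$ with $V^c\in\W_c$.
\end{proposition}
\begin{proof}
The first assertion implies that these sums form a closed class, which gives the second. We prove the first by descending induction on $S$.

Let $Y$ be the image of a map $V'\to V$, with $V'\in\W_{c'}$ and $V\in\W_c$. For $U\supsetneq S$, the sets $c\cap\Sigma_U$ and $c'\cap\Sigma_U$ are disjoint, and each is a union of components of $\Sigma_U$. By \eqref{localize} and induction, $Y_U=0$. Hence $Y$ is $S$-primary.

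If $S_c\ne S$, then $Y=0$ by Lemma \ref{twocases}(2). If $S_c=S$, then $Y\in\T_S$ by Lemma \ref{twocases}(1). In this case $S_{c'}\ne S$, so $\Hom(V',Y)=0$ and again $Y=0$.
\end{proof}

\subsection{Existence and uniqueness}
Let $Q_I$ be the class of $M$-sets $X$ such that $k[X]\in\W_\Sigma$.

\begin{proposition}[Existence]\label{exist}
The class $Q_I$ is a prequotient, and $I(Q_I)=I$.
\end{proposition}
\begin{proof}
The tensor product is exact and preserves sums in each variable. By Lemma \ref{basic}(2), arguing in one variable at a time, $\W_\Sigma$ is closed under tensor products. It also contains $k_{[n]}$. So $Q_I$ is closed under finite products. It is closed under colimits because $k[-]$ preserves them. Finally, the linearization of the equalizer of $f,g\colon X\to Y$ is the kernel of the map $k[X]\to k[X\times Y]$ sending $x$ to $(x,f(x))-(x,g(x))$. Hence $Q_I$ is a prequotient.

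Let $T\in\W_\Sigma$ be $S$-primary. By \eqref{localize} and Proposition \ref{decompose}, $T$ is a sum of modules $T^c\in\W_c$, indexed by the components of $\Sigma_S$. By Lemma \ref{twocases}, each summand is zero or lies in $\T_S$. So the $S$-primary members of $\W_\Sigma$ are exactly the members of $\T_S$. Lemma \ref{basic}(3) now gives $I(Q_I)=I$.
\end{proof}

\begin{proposition}[Uniqueness]\label{unique}
If $Q$ is a prequotient with $I(Q)=I$, then $Q=Q_I$.
\end{proposition}
\begin{proof}
Put $\W=\W(Q)$. By Lemma \ref{linear}, it suffices to prove $\W=\W_\Sigma$. By Proposition \ref{ideal}, the $S$-primary members of $\W$ are those of $\T_S$. In particular $\W_\Sigma\subset\W$. We show by descending induction on $S$ that every $R_S$-module $V\in\W$ lies in $\W_\Sigma$. For $S=[n]$, the module is primary and we are done.

\emph{Reduction to one component.} By induction, the module
\[
V^+=\ker\Big(\bigoplus_{j\notin S}V_{S\cup\{j\}}\longrightarrow\bigoplus_{\substack{j,j'\notin S\\ j<j'}}V_{S\cup\{j,j'\}}\Big)
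\]
of compatible families lies in $\W_\Sigma$. By \eqref{localize} and Proposition \ref{decompose}, it is a sum of members of the $\W_c$, where $c$ ranges over the components of $\Sigma_S$. The canonical map $V\to V^+$ becomes invertible when any $s_j$ with $j\notin S$ is inverted. So its kernel $T$ and its cokernel are $S$-primary members of $\W$, and they lie in $\T_S$.

By Lemma \ref{twocases}(2), the summands of $V^+$ with $S_c\ne S$ map to zero in the cokernel. At most one summand remains. Hence $V/T$ is also a sum of members of the $\W_c$. The preimages of these summands in $V$ lie in $\W$, and $V$ is their amalgamated sum over $T$. So we may assume $V''=V/T\in\W_c$ for a single $c$.

Moreover, $V$ is the directed union of the preimages of the $V''[\fa]$, where $\fa$ ranges over the $c$-ideals. So we may assume $\fa V\subset T$ for a $c$-ideal $\fa$. Put $K=V[\fa]\in\W$. Multiplication by generators of $\fa$ embeds $V/K$ in a finite power of $T$, so $V/K\in\T_S$.

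\emph{The case $S_c=S$.} Let $E$ be the injective hull of $T\cap K$ over $R_S/\fa R_S$. It lies in $\T_S$ by Lemma \ref{twocases}(1). Extend the inclusion $T\cap K\subset E$ to a map $K\to E$, and form the pushout $T'=V\amalg_KE\in\W$. This is an extension of $V/K$ by $E$. So it is $S$-primary, and therefore lies in $\T_S$. The map $V\to T'$ has the same kernel as $K\to E$, so it is injective on $T$. We obtain an exact sequence
\[
0\to V\to V''\oplus T'\to T'/T\to0.
\]
Its last two terms lie in $\W_\Sigma$, and hence so does $V$.

\emph{The case $S_c\ne S$.} The module $V/(K+T)$ is a quotient of $V''$ and lies in $\T_S$. So it is zero by Lemma \ref{twocases}(2). Thus $K\to V''$ is surjective, with kernel $T[\fa]$. By Lemma \ref{bounded}, some power $\sigma_{S_c}^r$ kills this kernel. Multiplication by $\sigma_{S_c}^r$ on $K$ therefore factors through a map $V''\to K$. The composite $V''\to K\to V''$ is multiplication by $\sigma_{S_c}^r$, which is invertible. Hence $V\cong T\oplus V''\in\W_\Sigma$.
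\end{proof}

\subsection{Main theorem}\label{mainsub}
\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a finitely generated commutative monoid. Every prequotient of $\Set^M$ is a quotient. The assignments
\[
Q\mapsto\{N\in\Dr(M)\mid N\in Q\},\qquad I\mapsto\gen I
\]
are mutually inverse order isomorphisms between
\begin{itemize}
\item the quotient toposes of $\Set^M$, and
\item the saturated ideals of $\Dr(M)$.
\end{itemize}
\end{theorem}
\begin{proof}
First let $M=\N^n$. By Propositions \ref{ideal}, \ref{necessary}, \ref{exist} and \ref{unique}, the monotone maps $Q\mapsto I(Q)$ and $I\mapsto Q_I$ are inverse bijections between prequotients and saturated ideals. In particular, $Q_I$ is the least prequotient containing $I$. Drazin quotients are countable, so $Q_I$ is a quotient by Lemma \ref{small}.

In general, write $M$ as a quotient monoid of $\N^n$. The prequotients of $\Set^M$ are the prequotients of $\Set^{\N^n}$ that it contains. Also, $\Dr(M)$ is an ideal of $\Dr(\N^n)$, and reductions and jets are the same in both. Since $\gen I\subset\Set^M$ if and only if $I\subset\Dr(M)$, the correspondence restricts as required.
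\end{proof}

For $M=\N$, Examples \ref{one} and \ref{onesat} turn this into the main theorem of \cite{HK}.

\begin{corollary}\label{count}
For a finitely generated commutative monoid $M$, the topos $\Set^M$ has at most $2^{\aleph_0}$ quotients, and each quotient is a join of essential quotients. For $M=\N^n$ with $n\ge1$, there are exactly $2^{\aleph_0}$ quotients.
\end{corollary}
\begin{proof}
The poset $\Dr(M)$ is countable. Each $N\in\Dr(M)$ is an epimorphism from $M$, so $\gen N=\Set^N$ is an essential quotient \cite[Section 6.2]{HK}. Finally, $\Set^{\N}$ is a quotient of $\Set^{\N^n}$ and has $2^{\aleph_0}$ quotients.
\end{proof}

\section{What happens for infinitely many endofunctions?}

We now construct, for arbitrarily large $\kappa$, a system $V$ of cardinality $\kappa$ with an element that lies in no smaller subobject belonging to $\gen V$. To control $\gen V$, we introduce systems that are locally parameterized by powers of $V$, and prove that every morphism respects the parameterizations.

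\subsection{Construction of the system}
Let $D$ be the disjoint union of countably infinite sets $D_0,D_1,\dots$. In this section, $M$ is the free commutative monoid on generators $x_i$, $i\in D$.

For $E\subset D$, let $A_E$ be the $k$-algebra generated by $x_i,y_i$ for $i\in E$, subject to
\[
x_i^2=y_i^2=0,\qquad x_iy_i+y_ix_i=1,
\]
and to the rule that generators with different indices commute. For finite $E$, this is a tensor product of algebras of $2\times2$ matrices, so it is semisimple. Put $A=A_D$ and $A_m=A_{D_0\cup\dots\cup D_{m-1}}$. Every $A$-module is an $M$-set. Each element of $A$ commutes with almost all $x_i$.

For a vector space $H$, let $H[[D_m]]$ be the space of formal sums $\sum_Ey_Eh_E$. Here $E$ ranges over the finite subsets of $D_m$, $y_E=\prod_{i\in E}y_i$ and $h_E\in H$. For $i\in D_m$, let $y_i$ act by multiplication and $x_i$ by $\partial/\partial y_i$. If $H$ is an $A_m$-module, then $H[[D_m]]$ is an $A_{m+1}$-module. It contains $H$ as the constant series.

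Fix a regular cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$. For each $\delta<\kappa$ of cofinality $\omega$, fix a strictly increasing sequence $\delta[0],\delta[1],\dots$ cofinal in $\delta$.

We define $A_m$-modules $V_m$ of cardinality at most $\kappa$, starting from $V_0=0$. Given $V_m$, put
\[
H_m=V_m\oplus F_m\oplus C_m.
\]
Here $F_m$ is the free $A_m$-module with basis $(e_\gamma)_{\gamma<\kappa}$, and $C_m$ is the direct sum of the modules $A_m^l/K$ over all $l\in\N$ and all submodules $K\subset A_m^l$. Then $|H_m|=\kappa$. Choose a map $\nu$ from the ordinals below $\kappa$ of cofinality $\omega$ onto $H_m$, all of whose fibers are stationary. Enumerate $D_m$ without repetition as $\{a_n,b_n,c_n,d_n\mid n\in\N\}$. These choices and the $e_\gamma$ depend on $m$, which we omit from the notation.

Let $V_{m+1}$ be the $A_{m+1}$-submodule of $H_m[[D_m]]$ generated by the following \emph{basic elements}:
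\begin{enumerate}
\item[(a)] the elements of $H_m$;
\item[(b)] $p_\eta=\sum_ny_{a_n}e_{\eta(n)}$, for every injection $\eta\colon\N\to\kappa$;
\item[(c)] $q_\delta=\sum_ny_{b_n}e_{\delta[n]}+\sum_ny_{c_n}\nu(\delta)$, for every $\delta<\kappa$ of cofinality $\omega$;
\item[(d)] $\sum_ny_{d_n}u_n$, for every sequence $(u_n)$ in $H_m$ whose $V_m$-components take only finitely many values.
\end{enumerate}
There are $\kappa$ basic elements. Each $x_i$ with $i\in D_m$ sends them into $H_m$. Finally, put
\[
V=\bigcup_mV_m=\bigcup_mH_m.
\]
This is an $A$-module of cardinality $\kappa$.

An element of an $A$-module has \emph{level at most $m$} if it is killed by $x_i$ for all $i\in D_m\cup D_{m+1}\cup\cdots$. A module is \emph{tame} if each element has level at most $m$ for some $m$. The elements of $H_m$ have level at most $m$, so $V$ is tame.

The next lemma lets us study one stage without interference from later stages.

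\begin{lemma}\label{projection}
For every $m$ there are a module $L$ over $A_{D_{m+1}\cup D_{m+2}\cup\cdots}$, a non-zero element $1\in L$ killed by all the $x_i$ of this algebra, and an $A$-linear map $\pi\colon V\to V_{m+1}\otimes L$, such that the target is tame and $\pi(v)=v\otimes1$ for $v\in V_{m+1}$.
\end{lemma}
\begin{proof}
Put $L_{m+1}=k$, $L_{j+1}=L_j[[D_j]]$ and $L=\bigcup_jL_j$. We construct compatible $A_j$-linear maps $V_j\to V_{m+1}\otimes L_j$ for $j\ge m+1$, beginning with $v\mapsto v\otimes1$. Given such a map, extend it by zero on $F_j\oplus C_j$ and apply it to the coefficients of series. This gives an $A_{j+1}$-linear map
\[
H_j[[D_j]]\to(V_{m+1}\otimes L_j)[[D_j]].
\]
The image of a basic element has only finitely many distinct coefficients, so it lies in the submodule $V_{m+1}\otimes L_{j+1}$. Hence so does the image of $V_{j+1}$.
\end{proof}

\subsection{Open sets and atlases}
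For a finite tuple $u=(u_1,\dots,u_l)$ in a tame module, put
\[
\Ann(u)=\Big\{\alpha\in A^l\ \Big|\ \sum_j\alpha_ju_j=0\Big\}.
\]
We write $Au$ for the submodule generated by the entries of $u$.

\begin{lemma}\label{equations}
On tuples of level at most $m$, each $A$-linear equation is equivalent to a fixed finite system of $A_m$-linear equations. Consequently, every such tuple, in any tame module, has the same annihilator as some tuple in $C_m\subset V$.
\end{lemma}
\begin{proof}
Write $\alpha=\sum y_Ex_{E'}\alpha_{E,E'}$, where $\alpha_{E,E'}\in A_m^l$ and $E,E'$ are finite subsets of $D_m\cup D_{m+1}\cup\cdots$. Then $\alpha u=\sum_Ey_E\alpha_{E,\emptyset}u$. This vanishes only if every $\alpha_{E,\emptyset}u$ does, as one sees by applying $x_E$ for a maximal $E$ with $\alpha_{E,\emptyset}u\ne0$. For the last assertion, take the standard generators of $A_m^l/(\Ann(u)\cap A_m^l)$.
\end{proof}

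\begin{definition}[Open set]
We write $u_n\to u$ if the tuples $u_n$ and $u$ have a common bound on their levels, and each $\alpha\in\Ann(u)$ lies in $\Ann(u_n)$ for almost all $n$. A set $O\subset V^l$ is \emph{open} if $u_n\to u\in O$ implies $u_n\in O$ for almost all $n$.
\end{definition}

If the levels are at most $m$, convergence can be tested on $\alpha\in A_m^l$ by Lemma \ref{equations}. Open sets are closed under unions, finite intersections, and inverse images along matrices over $A$. For each $m$, we have $x_iu\to u$ as $i$ runs through $D_m$.

Convergence depends only on annihilators. Using constant sequences, we see that membership in an open set does too. For a tame module $U$, we therefore define $O(U)$ to be the set of tuples in $U$ that have the same annihilator as some member of $O$. By Lemma \ref{equations}, $O(U)$ is open in the same sense, and every $A$-linear map $U\to U'$ sends $O(U)$ into $O(U')$.

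\begin{lemma}\label{open}
Let $O$ be open.
\begin{enumerate}
\item If $u\in O$ has level at most $m$, there is a square matrix $\varepsilon$ over $A_m$ such that $\varepsilon u=u$ and $\varepsilon v\in O$ for every tuple $v$ in $V$ of level at most $m$.
\item Let $U_1,U_2$ be submodules of a tame module $U$, and let $(u_1,u_2)\in O(U)$, where $u_i$ is a tuple in $U_i$. Then $(u_1,u_2')\in O(U)$ for some tuple $u_2'$ in $U_1\cap U_2$.
\item The image of $O$ under a coordinate projection is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ bound the levels of the given tuples, and exhaust $D_0\cup\dots\cup D_{m-1}$ by an increasing sequence of finite sets $E_n$.

(1) By semisimplicity, $\Ann(u)\cap A_{E_n}^l$ is the row space of an idempotent matrix $1-\varepsilon_n$ over $A_{E_n}$. Then $\varepsilon_nu=u$. If no $\varepsilon_n$ works, choose $v_n$ of level at most $m$ with $\varepsilon_nv_n\notin O$. Since $\varepsilon_nv_n\to u$, this is a contradiction.

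(2) Let $U_i'$ be the part of $U_i$ of level at most $m$. By semisimplicity there is an $A_{E_n}$-linear retraction $r_n\colon U_1'+U_2'\to U_1'$ that sends $U_2'$ into $U_1'\cap U_2'$. Then $(u_1,r_nu_2)\to(u_1,u_2)$. Take $u_2'=r_nu_2$ for large $n$.

(3) Let $(u,z)\in O$. By (2) with $U_1=Au$ and $U_2=V$, there is a matrix $\rho$ with $(u,\rho u)\in O$. The open set $\{v\mid(v,\rho v)\in O\}$ contains $u$ and lies in the projection.
\end{proof}

\begin{definition}[Atlas]
Let $Y$ be an $M$-set. A map $g\colon O\to Y$ on an open set is \emph{almost equivariant} if, for each $u\in O$ and each $m$,
\[
g(x_iu)=x_ig(u)\quad\text{for almost all }i\in D_m.
\]
An \emph{atlas} on $Y$ is a jointly surjective set of almost equivariant maps $\varphi\colon O_\varphi\to Y$, called \emph{charts}, such that all the sets
\[
O_{\varphi\psi}=\{(u,v)\in O_\varphi\times O_\psi\mid\varphi(u)=\psi(v)\}
\]
are open.
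\end{definition}

Almost equivariance is preserved by precomposition with matrices over $A$ and by postcomposition with morphisms of $M$-sets.

An atlas on $Y$ defines a functor $G$ from tame modules to sets, with $G(V)=Y$. Namely, $G(U)$ is the quotient of $\coprod_\varphi O_\varphi(U)$ by the relation formed by the sets $O_{\varphi\psi}(U)$. This is an equivalence relation, because its axioms involve finitely many tuples, which can be transported together into $V$ by Lemma \ref{equations}. We write $\varphi(u)$ for the class of $u\in O_\varphi(U)$. Injections preserve annihilators, so $G$ preserves injections. For submodules $U_1,U_2\subset U$, Lemma \ref{open}(2) applied to the sets $O_{\varphi\psi}$ gives
\begin{equation}\label{intersection}
G(U_1)\cap G(U_2)=G(U_1\cap U_2).
\end{equation}

\subsection{Automatic continuity}
In this subsection, $Y$ is an $M$-set with an atlas and $G$ is the associated functor.

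\begin{proposition}[Supports]\label{support}
If $g\colon O\to Y$ is almost equivariant, then $g(v)\in G(Av)$ for every $v\in O$. That is, $g(v)=\varphi(\rho v)$ for some chart $\varphi$ and some matrix $\rho$ over $A$.
\end{proposition}
\begin{proof}
Write $v=(v_1,\dots,v_l)$. Choose distinct $i_1,\dots,i_l\in D$ such that each $x_{i_j}$ kills all entries of $v$, and put $v'=\sum_jy_{i_j}v_j\in Av$. Then $x_{i_j}v'=v_j$. After precomposing $g$ with the column $(x_{i_j})_j$, we may therefore assume $l=1$.

Choose $m$ with $v\in H_m$ and $g(v)\in G(AH_m)$. By Lemma \ref{open}(1), there is $\varepsilon\in A_{m+1}$ with $\varepsilon v=v$ and $\varepsilon V_{m+1}\subset O$. Take $\pi$ from Lemma \ref{projection}, and define
\[
h\colon V_{m+1}\to G(V_{m+1}\otimes L),\qquad h(w)=G(\pi)(g(\varepsilon w)).
\]
For an $A_m$-submodule $K\subset H_m$, the module $A_{m+1}K$ consists of the finite series with coefficients in $K$. Put $\Gamma(K)=G(A_{m+1}K\otimes L)$. This is functorial in $A_m$-linear maps, and it preserves binary intersections by \eqref{intersection}.

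\emph{Step 1: a uniform formula.} We claim that for each $w\in V_{m+1}$ there is a finite set $\Delta$ of basic elements such that, for all $i,j$ outside some finite subset of $D_m$:
\begin{enumerate}
\item[(i)] $h(x_iw)\in\Gamma\big(\sum_{w'\in\Delta}A_mx_iw'\big)$;
\item[(ii)] if an $A_m$-linear endomorphism $\theta$ of $H_m$ sends $x_iw'$ to $x_jw'$ for all $w'\in\Delta$, then $\Gamma(\theta)(h(x_iw))=h(x_jw)$.
\end{enumerate}
Write $g(\varepsilon w)=\varphi(z)$ for a chart $\varphi$. For almost all $i\in D_m$ we have $g(\varepsilon x_iw)=\varphi(x_iz)$, and so $h(x_iw)=\varphi(x_i\pi z)$. The entries of $\pi z$ are finite sums of terms $\alpha w'\otimes\ell$, with $\alpha\in A_{m+1}$ and $w'$ basic. Let $\Delta$ be the set of these $w'$. For almost all $i\in D_m$, the element $x_i$ sends each such term to $\alpha x_iw'\otimes\ell$. Both assertions follow.

\emph{Step 2: finite supports.} For $T\subset\kappa$, let $F(T)\subset F_m$ be the submodule generated by the $e_\gamma$ with $\gamma\in T$. The element $x_{a_n}$ sends $p_{\eta'}$ to $e_{\eta'(n)}$ and kills all other basic elements. So (i), applied to $p_\eta$, gives injections $\eta_1,\dots,\eta_r$ such that
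\begin{equation}\label{finite}
h(e_{\eta(n)})\in\Gamma\big(F(\{\eta_1(n),\dots,\eta_r(n)\})\big)\quad\text{for almost all }n.
\end{equation}
Since $\eta$ is an arbitrary injection, for almost all $\gamma<\kappa$ there is a finite $T$ with $h(e_\gamma)\in\Gamma(F(T))$. As $\Gamma$ preserves intersections, there is then a least such set $T(\gamma)$.

Each $\beta<\kappa$ belongs to only finitely many $T(\gamma)$. Otherwise, let $\eta$ enumerate infinitely many such $\gamma$. Then \eqref{finite} contradicts the injectivity of $\eta_1,\dots,\eta_r$. Therefore the set
\[
Z=\{\zeta<\kappa\mid\text{whenever }\beta\in T(\gamma),\text{ we have }\beta<\zeta\iff\gamma<\zeta\}
\]
is closed and unbounded in $\kappa$.

\emph{Step 3: use of stationarity.} Choose a limit point $\delta$ of $Z$ of cofinality $\omega$ with $\nu(\delta)=v$. Apply Step 1 to $q_\delta$. Let $\Delta'$ consist of $\delta$ and the ordinals $\delta'$ with $q_{\delta'}\in\Delta$. For large $n$, the ordinals $\delta'[n]$ with $\delta'\in\Delta'$ are distinct, and (i) with $i=b_n$ gives
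\[
T(\delta[n])\subset\{\delta'[n]\mid\delta'\in\Delta'\}.
\]
If $\delta'>\delta$, then $\delta[n]<\delta\le\delta'[n]$ for large $n$, and $\delta\in Z$. If $\delta'<\delta$, choose $\zeta\in Z$ with $\delta'\le\zeta<\delta$. Then $\delta'[n]<\zeta\le\delta[n]$ for large $n$. In both cases $\delta'[n]\notin T(\delta[n])$. So we can fix $n$, large enough for (ii) to apply to $b_n$ and $c_n$, such that
\[
h(e_{\delta[n]})\in\Gamma(A_me_{\delta[n]}).
\]
Define an endomorphism $\theta$ of $H_m$ by sending $e_{\delta'[n]}$ to $\nu(\delta')$ for $\delta'\in\Delta'$, and sending the other $e_\gamma$ and $V_m\oplus C_m$ to zero. It sends $x_{b_n}w'$ to $x_{c_n}w'$ for all $w'\in\Delta$. By (ii),
\[
h(v)=\Gamma(\theta)(h(e_{\delta[n]}))\in\Gamma(A_mv).
\]

\emph{Step 4: return to $V$.} Let $L'\subset L$ be the submodule generated by $1$. By the choice of $m$, the element $h(v)=G(\pi)(g(v))$ lies in $G(\pi(AH_m))$, and $\pi(AH_m)=A_{m+1}H_m\otimes L'$. Since
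\[
(A_{m+1}H_m\otimes L')\cap(A_{m+1}v\otimes L)=A_{m+1}v\otimes L'=\pi(Av),
\]
Step 3 and \eqref{intersection} give $h(v)\in G(\pi(Av))$. By Lemma \ref{equations}, $\pi$ preserves the annihilators of tuples in $V_{m+1}$, so it is injective on $AH_m$. Hence $g(v)\in G(Av)$.
\end{proof}

\begin{proposition}[Automatic continuity]\label{continuity}
If $g,g'\colon O\to Y$ are almost equivariant, then $O'=\{u\in O\mid g(u)=g'(u)\}$ is open.
\end{proposition}
\begin{proof}
Let $u_n\to u\in O'$. Assume first that all these tuples lie in some $H_m$, and that their $V_m$-components take finitely many values. By (d), the tuple
\[
w=\sum_n\big(y_{d_{2n}}u+y_{d_{2n+1}}u_n\big)
\]
lies in $V_{m+1}$. By Lemma \ref{open}(1), there is a matrix $\varepsilon$ with $\varepsilon u=u$ and $\varepsilon w\in O$. By Proposition \ref{support}, we can write
\[
g(\varepsilon w)=\varphi(\rho\varepsilon w),\qquad g'(\varepsilon w)=\psi(\rho'\varepsilon w).
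\]
For almost all $n$ we have $\varepsilon u_n=u_n$, because $u_n\to u$. Applying $x_{d_{2n}}$ and $x_{d_{2n+1}}$ for large $n$, we obtain
\[
g(u)=\varphi(\rho u),\quad g'(u)=\psi(\rho'u),\quad g(u_n)=\varphi(\rho u_n),\quad g'(u_n)=\psi(\rho'u_n).
\]
Now $(\rho u_n,\rho'u_n)\to(\rho u,\rho'u)\in O_{\varphi\psi}$. Hence $u_n\in O'$ for almost all $n$.

This special case includes constant sequences, so membership in $O'$ depends only on the annihilator. In the general case, let $m$ bound the levels. By Lemma \ref{equations}, we may replace $u$ and each $u_n$ by tuples in $C_m$ with the same annihilators. Their $V_m$-components are zero, so the special case applies.
\end{proof}

\subsection{A proper class of quotients}
\begin{proposition}\label{atlases}
The $M$-sets that admit an atlas form a prequotient containing $V$. Every subobject of $V$ that admits an atlas is open.
\end{proposition}
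\begin{proof}
The identity is an atlas on $V$, and the map $V^0\to1$ is an atlas on the terminal object. Products of charts form an atlas on a binary product. The union of atlases on the summands is an atlas on a coproduct.

Let $f,f'\colon X\to Y$ be morphisms between $M$-sets with atlases. For a chart $\chi$ of $X$, the set on which $f\chi=f'\chi$ is open by Proposition \ref{continuity}. The restrictions of the charts to these sets form an atlas on the equalizer.

Let $q$ be the coequalizer of $f$ and $f'$. We claim that the maps $q\varphi$, for charts $\varphi$ of $Y$, form an atlas. We have $q\varphi(u)=q\psi(v)$ if and only if either $\varphi(u)=\psi(v)$, or there is a chain
\[
\varphi(u)=f_1\chi_1(z_1),\quad f_1'\chi_1(z_1)=f_2\chi_2(z_2),\quad\dots,\quad f_r'\chi_r(z_r)=\psi(v).
\]
Here the $\chi_j$ are charts of $X$, and each $(f_j,f_j')$ is $(f,f')$ or $(f',f)$. For fixed charts and morphisms, these equations define an open set of tuples $(u,v,z_1,\dots,z_r)$, by Proposition \ref{continuity}. Its projection to $(u,v)$ is open by Lemma \ref{open}(3). Taking the union over all chains proves the claim.

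Finally, let $X\subset V$ be a subobject with an atlas. For each chart $\chi$ of $X$, the set $\{(u,z)\in V\times O_\chi\mid u=\chi(z)\}$ is open, by Proposition \ref{continuity} with $Y=V$. The subobject $X$ is the union of the projections of these sets.
\end{proof}

\begin{theorem}\label{proper}
The topos of actions of the free commutative monoid on countably infinitely many generators has a proper class of quotients.
\end{theorem}
\begin{proof}
There is a proper class of regular cardinals $\kappa$ with $\kappa^{\aleph_0}=\kappa$, for instance the cardinals $(2^\mu)^+$ with $\mu$ infinite. Let $V^{(\kappa)}$ be the system constructed from $\kappa$. By Lemma \ref{small}, $Q_\kappa=\gen{V^{(\kappa)}}$ is a quotient.

The basis elements $e_\gamma$ of $F_0$ all have the same annihilator. So every open subset of $V^{(\kappa)}$ containing $e_0$ has cardinality $\kappa$. By Proposition \ref{atlases}, this applies to every subobject of $V^{(\kappa)}$ that contains $e_0$ and belongs to $Q_\kappa$. On the other hand, by Lemma \ref{small}, every object of $Q_{\kappa'}$ is covered by subobjects in $Q_{\kappa'}$ of cardinality at most $\kappa'$. Hence $Q_{\kappa'}\ne Q_\kappa$ whenever $\kappa'<\kappa$.
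\end{proof}

\begin{corollary}
The topos of actions of a free commutative monoid has only a set of quotients if and only if the monoid has finite rank.
\end{corollary}
\begin{proof}
Combine Corollary \ref{count} and Theorem \ref{proper}. A free commutative monoid of infinite rank surjects onto the one of countably infinite rank.
\end{proof}

\begin{remark}
The systems $V^{(\kappa)}$ satisfy $x_i^2x_j=x_i^2$ for all $i,j$. So the proper class already occurs for the countable commutative monoid with these relations, in which every finitely generated submonoid is finite.
\end{remark}

\end{document}
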